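\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{task}{Task}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\gain}{gain}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\score}{score}
\DeclareMathOperator{\Ext}{Ext}

\title{Strategizing against Online Learners:\\ Optimal Inapproximability and a Doubly Logarithmic Threshold}
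\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An optimizer who knows her opponent's learning algorithm can plan all $T$ rounds of a repeated game in advance. Against Multiplicative Weights Update (MWU) and other mean-based learners, this planning problem is known to be $\mathsf{NP}$-hard to solve within $cT$, for a small constant $c$, in games with $T^{\Omega(1)}$ actions.

We determine the best constant and, up to a polynomial, the smallest hard game size. With payoffs in $[-1,1]$, every plan is within $2T$ of optimal. We show that guaranteeing $2T-T^{1-\Omega(1)}$ is already $\mathsf{NP}$-hard. Under the Exponential Time Hypothesis, error $(2-\eps)T$ cannot be guaranteed in time $\poly(T)$ even if each player has only $(\log\log T)^{O(1)}$ actions. Conversely, against MWU with a polynomially small step size, we obtain error $o(T)$ in time $\poly(T)$ for all games with at most $c\log\log T$ actions. The lower bound answers, in the negative, a question of Assos, Dagan and Rajaraman about algorithms that are exponential only in the smaller action set.
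\end{abstract}

\section{Introduction}

Bidders, sellers and contractors often leave their repeated decisions to an online learning algorithm. An opponent who knows the algorithm can steer it, giving up reward now to obtain a better response later. In auctions \cite{BMSW}, contracts \cite{GKS} and general games \cite{DSS}, steering can be worth a constant amount per round.

We study the basic version of this interaction. An \emph{optimizer} with action set $\cA$ and a \emph{learner} with action set $\cB$ play for $T$ rounds, with payoff matrices $A,B\in[-1,1]^{\cA\times\cB}$ respectively. Assos, Dagan and Rajaraman \cite{ADR} proved that it is $\mathsf{NP}$-hard to come within $cT$ of the optimal reward against MWU, for a small constant $c>0$ and games with $T^\beta$ actions. Su and Vlatakis-Gkaragkounis \cite{SV} extended this to mean-based learners and to optimizers that output mixed strategies. Both theorems leave room for an efficient optimizer that always collects most of the optimal reward, and neither applies to games of size $T^{o(1)}$. We therefore ask:
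\begin{center}
\emph{How much can an efficient optimizer guarantee, and how small must the game be\\ before she can play almost optimally?}
\end{center}

\subsection{Our Contribution}

The learner is fixed and known, and it starts with no reward history. Write $R(x)$ for the optimizer's total reward when she plays the sequence $x=(x(1),\dots,x(T))$.

\begin{task}\label{task}
Given $T$ and matrices $A,B$ with rational entries of $O(\log T)$ bits, output a sequence $x$ of mixed strategies. The \emph{error} of $x$ is $\max_{x^\star}R(x^\star)-R(x)$, where $x^\star$ ranges over sequences of pure actions.
\end{task}

Allowing mixed outputs against a pure benchmark only strengthens a lower bound. Every output has error at most $2T$, and our first result says that this is essentially all that can be guaranteed. It holds for every mean-based learner with a polynomial rate (Definition~\ref{def:mb}), including MWU with step size $\eta=T^{\alpha-1}$ for any $\alpha\in(0,1]$.

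\begin{theorem}\label{thm:gap}
Fix $\beta\in(0,1]$ and a mean-based learner. There is $c>0$ such that, unless $\mathsf P=\mathsf{NP}$, no $\poly(T)$-time algorithm solves Task~\ref{task} with error at most $2T-T^{1-c}$ on all games with $|\cA|,|\cB|\le T^\beta$.
\end{theorem}

Our main result keeps the optimal constant in far smaller games.

\begin{theorem}\label{thm:small}
There is an absolute constant $C$ with the following property. Fix $\eps>0$ and a mean-based learner. Under the Exponential Time Hypothesis (ETH), no $\poly(T)$-time algorithm solves Task~\ref{task} with error at most $(2-\eps)T$ on all games with
\[
|\cA|,|\cB|\le(\log\log T)^C .
\]
\end{theorem}

This size is the right one, up to the value of $C$.

\begin{theorem}\label{thm:alg}
Suppose the learner plays MWU with step size $\eta\in[0,1]$, and let $\eps\in(0,1)$. In time
\[
\left(|\cB|\log T/\eps\right)^{2^{O(|\cA|)}}\cdot\poly(T)
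\]
one can compute a pure sequence whose reward is within $\eps T+O(|\cA|(1+\eta T))$ of that of the best mixed sequence.
\end{theorem}

Take $\eps=1/\log T$ and $\eta=T^{\alpha-1}$ with $\alpha<1$. Then Theorem~\ref{thm:alg} gives error $o(T)$ in time $\poly(T)$ whenever $|\cA|,|\cB|\le c\log\log T$, for an absolute constant $c>0$. So, under ETH and for $0<\alpha<1$, the error achievable in polynomial time against MWU rises from $o(T)$ to essentially $2T$ at game size $(\log\log T)^{\Theta(1)}$.

The authors of \cite{ADR} suggested that ETH might give hardness for games of subpolynomial size. They also asked whether time $\poly(|\cA|,|\cB|,T)\,e^{O(\min(|\cA|,|\cB|))}$ is achievable. Theorem~\ref{thm:small} confirms the suggestion and answers the question negatively: it excludes even time $2^{2^{n^{1/C}}}\poly(T)$ with $n=\max(|\cA|,|\cB|)$. If only the smaller action set is counted, no dependence on it suffices.

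\begin{theorem}\label{thm:fpt}
Fix $\eps,\beta>0$, a computable function $F$ and a mean-based learner. Under ETH, no algorithm with running time $F(|\cA|)\poly(T)$ solves Task~\ref{task} with error at most $(2-\eps)T$ on all games with $|\cA|,|\cB|\le T^\beta$.
\end{theorem}

The lower bounds start from the observation that a mean-based learner can check linear inequalities on the optimizer's action counts to high precision. For Theorem~\ref{thm:small}, we store a formula in the digits of a few payoffs and an assignment in the digits of a few counts. The game then runs an interactive proof, with one time scale for each round. The algorithm uses the fact that MWU barely reacts when its whole history is slightly rescaled. This turns planning into a shortest path problem with few essentially different subproblems.

\subsection{Related work}

\paragraph{Hardness of Optimizing Against Learners}
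Deng, Schneider and Sivan \cite{DSS} expressed optimal play against mean-based learners as a control problem. Assos, Dagan and Daskalakis \cite{ADD} proved hardness against fictitious play with a constant additive gap. Ahmadi et al.\ \cite{ABCD} raised that gap to $T^{a}$ for every $a<1$, even in zero-sum games. The closest results to ours are \cite{ADR,SV}. Both use learner actions that take over when a linear constraint is violated, and so do we; the name \emph{alarm} is from \cite{SV}. The reduction in \cite{SV} starts from Independent Set and has an alarm for each edge, as does our proof of Theorem~\ref{thm:gap}. What yields the optimal constant here is that steering the learner takes a vanishing share of the rounds.

\paragraph{Algorithms in Special Cases}
Zero-sum games are tractable \cite{ADD,SV}. In continuous time, Overman \cite{Ove} proves hardness for rank-one games and describes optimal play in some small ones. For general games, dynamic programming over action counts takes time $T^{O(|\cA|)}$, which is polynomial only for bounded $|\cA|$.

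\paragraph{Sources of the Techniques}
Our protocols are a variant of Arthur--Merlin games \cite{Bab}. Halving an object and continuing with a random combination of the halves is an idea from proximity tests \cite{FRI} and from integer-encoded polynomial commitments \cite{DARK}. Lemma~\ref{lem:code} is an analogue of small-bias sets \cite{NN}, and sampling by extractors follows \cite{Zuc97}. Lemma~\ref{lem:field} is a quantitative, linear version of the extension property of Lipschitz stratifications \cite{Mos}, proved by cylindrical projection \cite{Col}. The continuous-time form of the reward appears in \cite{ADD,Ove}.

\section{Preliminaries}

In round $t$ the players use $x(t)\in\Delta(\cA)$ and $y(t)\in\Delta(\cB)$, and $R(x)=\sum_t x(t)^\top Ay(t)$. For a randomized learner, $y(b,t)$ is the overall probability of playing $b$ in round $t$. The cumulative reward of $b\in\cB$ is $r(b,t)=\sum_{t'\le t}x(t')^\top Be_b$. We write $\log$ for $\log_2$.

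\begin{definition}[MWU and mean-based learners]\label{def:mb}
MWU with step size $\eta$ plays $y(b,t)\propto\exp(\eta\, r(b,t-1))$. Following \cite{BMSW}, a learner is \emph{mean-based with rate $\kappa\in(0,1]$} if, for all large $T$, all games with at most $T^\kappa$ actions per player, and all sequences $x$,
\[
r(b,t-1)<\max_{b'}r(b',t-1)-T^{1-\kappa}\quad\Longrightarrow\quad y(b,t)\le T^{-\kappa}.
\]
It is \emph{mean-based} if this holds for some $\kappa$.
\end{definition}

MWU with $\eta\ge T^{\alpha-1}$ has rate $\alpha/2$, because $\exp(-T^{\alpha/2})\le T^{-\alpha/2}$. A rate can always be decreased. We therefore assume that $1/\kappa$ is an integer, and that $\kappa\le\beta$ when $\beta$ is given.

\subsection{Reduction Workhorses}

By sparsification, ETH implies that 3SAT with $s$ clauses cannot be decided in time $2^{o(s)}$ \cite{IPZ}. We also use the following results.

\begin{fact}[\cite{Has,Zuc07}]\label{f:is}
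For every $\delta>0$, it is $\mathsf{NP}$-hard to approximate the independence number of an $N$-vertex graph within a factor $N^{1-\delta}$.
\end{fact}

\begin{fact}[\cite{BS,Din}]\label{f:pcp}
There are $\delta_0>0$ and a polynomial-time map from 3CNF formulas with $s$ clauses to 3CNF formulas with $s\polylog s$ clauses that preserves satisfiability. If the input is unsatisfiable, every assignment violates at least a $\delta_0$ fraction of the output clauses.
\end{fact}

\begin{fact}[\cite{GUV}]\label{f:ext}
Fix $\delta>0$. For all $n\ge2\mu$ there is a polynomial-time computable map $\Ext:\{0,1\}^n\times\{0,1\}^{O(\log n)}\to\{0,1\}^\mu$ with the following property. If $\omega$ is uniform on a set of at least $2^{2\mu}$ strings and the seed $e$ is uniform, then $\Ext(\omega,e)$ is within total variation distance $\delta$ of uniform.
\end{fact}

\begin{fact}[\cite{GLRSW}]\label{f:pih}
Under ETH there is $\delta_1>0$ such that the following problem has no $F(k)\poly(n)$-time algorithm, for any computable $F$. Given a 2-CSP of size $n$ with $k$ variables, decide whether it is satisfiable or every assignment violates at least a $\delta_1$ fraction of its constraints.
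\end{fact}

\section{Lower bound against mean-based learners: the optimal gap}

All our reductions pass through a model with no learner, in which the optimizer is paid for increasing a counter while certain linear inequalities hold.

\subsection{Structure of the reduction}

\begin{definition}[Counter program]
A \emph{program} has a finite set $\cC$ of counters and a list of rules. A rule $\rho$ consists of a counter $a_\rho$ and a set of rational linear forms on $\RR^{\cC}$, called its \emph{guards}. The \emph{size} of the program is the total number of counters, rules and guards. Its \emph{precision} is an integer $\Lambda\ge2$ that bounds the size and the absolute values of all coefficients.

A counter $a$ is \emph{enabled} at $X\in\RR^\cC$ if some rule with $a_\rho=a$ has $f(X)\ge-1/\Lambda$ for all its guards $f$. A \emph{run} is a piecewise linear, coordinatewise nondecreasing path $X:[0,1]\to\RR^\cC$ with $X(0)=0$ and $\sum_aX_a'\le1$. Its score is
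\[
\score(X)=\int_0^1\sum_aX_a'(\sigma)\,\mathbf 1[a\text{ is enabled at }X(\sigma)]\,d\sigma .
\]
A \emph{schedule} is a run made of at most $\Lambda$ blocks, each increasing one counter at unit speed, followed by idle time. A block is \emph{legal} if one rule for its counter has $f(X)\ge0$ for all its guards throughout the block.

The program is \emph{$\eps$-rich} if some schedule has legal blocks of total length at least $1-\eps$. It is \emph{$\eps$-poor} if every run has score at most $\eps$.
\end{definition}

We write guards as homogeneous inequalities $f(X)\ge0$. Number the rules $\rho=1,2,\dots$ and build a game as follows. The optimizer's actions are the counters and four \emph{steering} actions $u^\pm,v^\pm$. For each rule $\rho$, the learner has a \emph{group} of actions, consisting of $\rho$ itself and an \emph{alarm} $(\rho,f)$ for each guard $f$. For $a\in\cC$ and any $b$ in group $\rho$, put
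\begin{align*}
B(u^\pm,b)&=\pm2\rho/\Lambda^2, & B(a,\rho)&=0,\\
B(v^\pm,b)&=\mp\rho^2/\Lambda^2, & B(a,(\rho,f))&=-\Lambda^{-8}\left(f(e_a)+\tfrac1{2\Lambda}\right).
\end{align*}
These entries lie in $[-1,1]$. The optimizer receives $A(a_\rho,\rho)=1$, and all other entries of $A$ equal $-1$.

A sequence $x$ induces the run with $X_a(t/T)=\frac1T\sum_{t'\le t}x(a,t')$, interpolated linearly. Counters affect the learner very weakly, so a few steering actions bring any chosen group to the top. Within that group, $\rho$ leads as long as its guards hold.

\begin{lemma}\label{lem:game}
Let the learner have rate $\kappa$, and let $T\ge\Lambda^{12/\kappa}$ be large.
\begin{enumerate}
\item[(a)] If the program is $\eps$-rich, some pure sequence has $R(x)\ge(1-2\eps-10/\Lambda)T$.
\item[(b)] Every mixed sequence $x$, with induced run $X$, has $R(x)\le(-1+2\score(X)+2/\Lambda)T$.
\end{enumerate}
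\end{lemma}

The proof is in Appendix~\ref{app:game}. We use the lemma through the following consequence.

\begin{corollary}\label{cor:decide}
Let $\eps\ge1/\Lambda$. Given a sequence with error at most $(2-20\eps)T$ in this game, one can tell an $\eps$-rich program from an $\eps$-poor one in polynomial time.
\end{corollary}

\begin{proof}
If the program is rich, the sequence earns at least $(-1+8\eps)T$ by (a), so its run has score at least $3\eps$ by (b). If the program is poor, the score is at most $\eps$. The score is computable in polynomial time, since on each linear piece of the run each rule applies on an interval.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gap}}

Take a graph with $N$ vertices and independence number $I$, and let $\eps=1/\lceil N^{1/4}\rceil$. By Fact~\ref{f:is}, it suffices to distinguish $I\ge k$ from $I\le\eps^2k$ for a given integer $k$. We may assume $\eps^{-2}\le k\le N$.

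The program has precision $\Lambda=N^3$, a counter $o$, and a counter for each vertex. There is one rule for each vertex $v$, with guards
\[
X_v\le\frac{X_o}{\eps k},\qquad X_u\le0\quad\text{for every neighbor $u$ of $v$}.
\]
Suppose $I\ge k$. Raise $X_o$ to $\eps$, and then raise the counters of $k$ independent vertices to $(1-\eps)/k$, one after another. These $k$ blocks are legal, so the program is $\eps$-rich.

Suppose $I\le\eps^2k$, and fix a run. Each vertex contributes at most $1/(\eps k)+1/\Lambda$ to the score. Call a vertex \emph{heavy} if it contributes more than $2/\Lambda$. If two heavy vertices $u,v$ were adjacent, and $X_u$ reached $2/\Lambda$ no later than $X_v$, then $v$ would never be enabled afterwards and could not be heavy. So the heavy vertices are independent, and the score is at most $I/(\eps k)+2N/\Lambda\le2\eps$.

Let $T=\Lambda^{12/\kappa}=N^{36/\kappa}$ and $c=\kappa/200$. The game has at most $T^\kappa\le T^\beta$ actions per player, and $T^{1-c}\ge40\eps T$ for large $N$. Corollary~\ref{cor:decide}, applied with $2\eps$, completes the proof. \qed

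\section{Lower bound against mean-based learners: shrinking the game}

The program above spends a counter on each vertex, although a counter can hold $\Theta(\log T)$ bits. To use these bits, we let the program verify them interactively.

\subsection{Structure of the reduction}

The optimizer will play both the prover and the verifier's coins, and guards will force her to spread her paid actions evenly over the challenges. There are few actions, so each can record only a few challenges. She can therefore dictate any one challenge by giving up a small share of her reward. Our protocols must stay sound when the prover dictates almost all of the challenges.

\begin{definition}[Protocol]
A \emph{protocol} has $3K$ rounds, a challenge set $[q]$, and a set $V$ of real variables divided into messages $V_0,\dots,V_{3K}$. For each round $i$ and challenge $c$ it has a \emph{test} $Q_{i,c}$. A test is a disjunction of \emph{terms}, and a term is a conjunction of affine inequalities. \emph{Track} $k\in[K]$ consists of rounds $k$, $K+k$ and $2K+k$.

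The \emph{size} $N$ is the total number of variables, tests, terms and inequalities. The \emph{precision} is an integer $U\ge\max(N,3)$. Variables range over $[0,U]$, and all coefficients are integers in $[-U,U]$. A point \emph{passes} a test if it satisfies all inequalities of some term up to an additive $1/U$.

The protocol is \emph{complete} if there are messages $z_i=z_i(c_1,\dots,c_i)$ such that, for every challenge sequence, $z=(z_0,\dots,z_{3K})$ satisfies every $Q_{i,c_i}$ exactly.

It is \emph{$\eps$-sound} if there are sets $\mathrm{Bad}_i(z_0,\dots,z_{i-1})\subseteq[q]$ of size at most $\eps q$ for which every $z\in[0,U]^V$ has at most $\eps K$ fair tracks. Here round $i$ is \emph{fair} if $z$ passes $Q_{i,c}$ for some $c\notin\mathrm{Bad}_i(z_0,\dots,z_{i-1})$, and a track is fair if its three rounds are.
\end{definition}

\begin{lemma}\label{lem:compile}
From a protocol one can construct, in time $\poly(N,\log U)$, a program with $1+2|V|+Kq^3$ counters, size $O(N^4)$, precision $U\le\Lambda\le U^{O(K)}$, and coefficients of $O(\log\Lambda)$ bits. For $\eps\ge1/U$, the program is $10\eps$-rich if the protocol is complete, and $10\eps$-poor if the protocol is $\eps$-sound.
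\end{lemma}

In the proof (Appendix~\ref{app:compile}), rewriting a message takes far longer than cycling through all challenges of the next round. This commits the optimizer to a message before she faces the next challenge.

\subsection{A small protocol for 3SAT}\label{sec:sat}

Fix $\eps\in(0,1)$, and take a formula with $s$ clauses, where $s$ is large. Apply Fact~\ref{f:pcp}. By repeating clauses and halving $\delta_0$, we may assume the result has exactly $2^\mu\ge s$ clauses, with $\mu=\Theta(\log s)$. Let $K=\mu^2$, and take $\Ext$ from Fact~\ref{f:ext} with $n=K\mu$ and $\delta=\delta_0/2$.

Say that an assignment $\pi$ \emph{accepts} $\omega\in\{0,1\}^{K\mu}$ if it satisfies clause number $\Ext(\omega,e)$ for every seed $e$. By the extractor property,
\begin{equation}\label{eq:few}
\text{if the formula is unsatisfiable, every $\pi$ accepts fewer than $2^{2\mu}$ strings.}
\end{equation}
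Let $\ell=2^J$ be a power of two with $\ell=\Theta(s/\log^5s)$. We store $\pi$ in $\polylog s$ \emph{words}, each an integer in $[0,2^\ell)$. The next two lemmas are proved in Appendices~\ref{app:ip} and~\ref{app:code}.

\begin{lemma}\label{lem:ip}
In polynomial time one can construct a system $\cP$ of $\polylog s$ linear inequalities in the words of $\pi$, the bits of $\omega$, and auxiliary variables. Each inequality has at most three variables and integer coefficients in $[-2^\ell,2^\ell]$. The integer solutions have entries in $[0,2^\ell)$, and they project onto exactly the pairs $(\pi,\omega)$ in which $\pi$ accepts $\omega$.
\end{lemma}

A test can check $\cP$ directly. The difficulty is to check that the variables are integers, since listing $2^\ell$ values would take too many terms. We repeatedly take subset sums and split them into high and low halves, until the numbers are small enough to list. For a vector $y$, let $\|y\|$ be the largest distance from one of its entries to $\mathbb Z$.

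\begin{lemma}\label{lem:code}
For all $d,\nu\ge1$ there are matrices $M_1,\dots,M_q\in\{0,1\}^{\nu\times d}$, with $2^\nu\le q=O(2^\nu d^2)$, such that whenever $y\in\RR^d$ and $\|y\|>\tau>0$, at most $2^{1-\nu}q$ indices $c$ satisfy $\|M_cy\|\le\tau/2$. They can be found in time $2^{\poly(d,2^\nu)}$.
\end{lemma}

Let $\nu=\lceil\log(2/\eps)\rceil$. Let $d=2^{b}$ be the least power of two that is at least $2\nu K$ and at least the number of variables of $\cP$. For large $s$ we have $\nu(2b+1)\le d$, $2b\le\ell$ and $q<2^\mu$. Vectors with fewer than $d$ entries are padded with zeros. Put $b_0=\ell$ and $b_{j+1}=\lceil(b_j+b)/2\rceil$, so that $b_j\le\ell$ and $b_J=b+1$. The variables of $\cP$ are said to have \emph{level} $0$. Message $V_0$ consists of the words of $\pi$, and the rounds of track $k$ are as follows.

\begin{enumerate}
\item \emph{Round $k$.} The message is the $k$-th group of $\mu$ bits of $\omega$. Message $V_K$ also holds the auxiliary variables of $\cP$. Test $Q_{k,c}$ says that the group is the binary expansion of $c$.
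\item \emph{Round $K+k$.} The message holds vectors $u_{k,j},u'_{k,j}\in\RR^\nu$ for $0\le j<J$, whose entries have level $j+1$. It also holds $w_k=(w_{k,0},\dots,w_{k,2b})\in(\RR^\nu)^{2b+1}$. Let $v_{k,j}\in\RR^d$ list all level-$j$ variables of earlier messages. Test $Q_{K+k,c}$ consists of $\cP$ and the equations
\begin{equation}\label{eq:fold}
M_cv_{k,j}=2^{b_{j+1}}u_{k,j}+u'_{k,j}\quad(0\le j<J),\qquad M_cv_{k,J}=\sum_{e=0}^{2b}2^ew_{k,e}.
\end{equation}
\item \emph{Round $2K+k$.} The message is empty. Test $Q_{2K+k,c}$ says that $M_cw_k\in\{0,1,\dots,\nu(2b+1)\}^\nu$.
\end{enumerate}

Set $\tau_j=2^{-(j+1)(\ell+3)}$ and $U=2/\tau_{J+1}$. A test of the third kind has $(\log\log s)^{O(\nu)}\le\log s$ terms. Hence the size is $(\log s)^{O(1)}$ for large $s$, with an exponent independent of $\eps$.

\begin{lemma}\label{lem:sat}
The protocol is complete if the formula is satisfiable, and $\eps$-sound otherwise.
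\end{lemma}

\begin{proof}
A satisfying assignment accepts every $\omega$, so the prover can supply an integer solution of $\cP$. Inductively, she keeps all level-$j$ variables integral and in $[0,2^{b_j})$. The entries of $M_cv_{k,j}$ are then below $2^{b+b_j}\le2^{2b_{j+1}}$, and division with remainder gives $u_{k,j}$ and $u'_{k,j}$. The entries of $M_cv_{k,J}$ are below $2^{2b+1}$, and their binary digits give $w_k$. All tests hold exactly.

Now let the formula be unsatisfiable. Call a level-$j$ variable $y$ \emph{flawed} if $\|y\|>\tau_j$, and call $w_k$ flawed if $\|w_k\|>\tau_{J+1}$. Define the bad challenges as follows.
\begin{itemize}
\item In round $k$, round the earlier messages to nearest integers. Consider the strings that begin with the $k-1$ rounded groups and are accepted by the rounded $\pi$; there are none if a value is out of range. A challenge is bad if it is the $k$-th group of more than half of these strings.
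\item In round $K+k$, let $j_k$ be the highest level of a flawed variable in the earlier messages. A challenge $c$ is bad if $\|M_cv_{k,j_k}\|\le\tau_{j_k}/2$. If there is no such variable, no challenge is bad.
\item In round $2K+k$, a challenge $c$ is bad if $w_k$ is flawed and $\|M_cw_k\|\le\tau_{J+1}/2$.
\end{itemize}
The first set has size at most $1\le\eps q$. The others have size at most $\eps q$ by Lemma~\ref{lem:code}. Fix a point $z$ with at least one fair track, so that $z$ satisfies $\cP$ up to $1/U$.

Suppose no level-$0$ variable is flawed. The rounded point violates each inequality of $\cP$ by at most $3\cdot2^\ell\tau_0+1/U<1$. It is therefore an exact solution, and the rounded $\pi$ accepts the rounded $\omega$. Each fair round $k\le K$ at least halves the number of accepted strings that agree with $\omega$ so far, and this number stays positive. By \eqref{eq:few}, at most $2\mu$ tracks are fair.

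Suppose instead that some level-$0$ variable is flawed. Then $j_k$ is defined for all $k$ and is nondecreasing. Let track $k$ be fair and put $j=j_k$, so that $\|M_cv_{k,j}\|>\tau_j/2$. On the right side of the corresponding equation in \eqref{eq:fold}, the coefficients are positive integers with sum at most $2^{\ell+1}$. If all variables there were within $\tau_{j+1}$ of integers, we would get
\[
\|M_cv_{k,j}\|\le2^{\ell+1}\tau_{j+1}+1/U\le\tau_j/2,
\]
a contradiction. If $j=J$, this shows that $w_k$ is flawed. But passing $Q_{2K+k,c}$ gives $\|M_cw_k\|\le1/U=\tau_{J+1}/2$, so round $2K+k$ could not be fair. Hence $j<J$, and message $V_{K+k}$ contains a flawed variable of level $j+1$. Each fair track thus raises the highest flawed level, and at most $J$ tracks are fair.

For large $s$, both $2\mu$ and $J$ are at most $\eps K$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:small}}

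Assume $\eps<1$. Build the protocol of Section~\ref{sec:sat} with $\eps/200$ in place of $\eps$, and apply Lemma~\ref{lem:compile}. This takes time $2^{\polylog s}$. The program is $(\eps/20)$-rich if the formula is satisfiable, and $(\eps/20)$-poor otherwise. Form its game with $T=\Lambda^{12/\kappa}$. Then
\[
\ell\le\log T=O(K\log U)=O(\ell\log^3s)=O(s/\log^2s).
\]
The lower bound gives $\log\log T\ge\frac12\log s$. So the game has at most $(\log\log T)^C$ actions per player, for an absolute constant $C$. The upper bound gives $\poly(T)=2^{o(s)}$. By Corollary~\ref{cor:decide}, a $\poly(T)$-time algorithm with error $(2-\eps)T$ would decide 3SAT in time $2^{o(s)}$, contradicting ETH. \qed

\subsection{Proof of Theorem~\ref{thm:fpt}}

Take a 2-CSP as in Fact~\ref{f:pih}, with its alphabet numbered $1,2,\dots$. If a fraction $w$ of the constraints lie on one pair of variables, replace them by $\lceil k^2w\rceil$ copies of their conjunction. This leaves at most $2k^2$ constraints and a gap of at least $\delta_1/2$. Choose a constant $\nu$ with $(1-\delta_1/2)^\nu\le\eps/200$.

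We use a protocol with $K=1$ in which $V_0$ is the assignment and the other messages are empty. A challenge is a $\nu$-tuple of constraints. Its test in round~1 lists all satisfying assignments of the variables in the tuple, and rounds 2 and 3 have trivial tests. Take $U=\poly(n)$ large enough. If the CSP is satisfiable, the protocol is complete. Otherwise, round $z_0$ to the nearest assignment and call a tuple bad in round~1 if this assignment satisfies it. Round~1 is then never fair, so the protocol is $(\eps/200)$-sound.

Lemma~\ref{lem:compile} gives a game with $|\cA|=k^{O(\nu)}$ and $T=\Lambda^{12/\kappa}=\poly(n)$. An algorithm as in the theorem would contradict Fact~\ref{f:pih}, by Corollary~\ref{cor:decide}. \qed

\section{Upper bound against MWU}

Write $m=|\cA|$ and $n=|\cB|$. We may assume $n\ge2$, $T\ge4$ and $m\le T$. Rescale $A$ to have entries in $[0,1]$, and round $B$ to multiples of $T^{-2}$. The rounding changes the reward of every sequence by $O(1)$. All paths below are Lipschitz curves. The lemmas of this section are proved in Appendix~\ref{app:alg}.

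\subsection{Reduction to shortest paths}

Let $g(X)=A\cdot\operatorname{softmax}(\eta TB^\top X)\in[0,1]^m$. Since softmax is $2$-Lipschitz from $\ell_\infty$ to $\ell_1$,
\begin{equation}\label{eq:lip}
|g(X)-g(X')|_\infty\le2\eta T\,|X-X'|_1 .
\end{equation}
Let $\Gamma^\star$ be the supremum of $\int\langle g(X),dX\rangle$ over coordinatewise nondecreasing paths from $0$ to the simplex $\Delta(\cA)$.

\begin{lemma}\label{lem:cont}
Every mixed sequence has $R(x)\le T\Gamma^\star+2\eta T$. From a nondecreasing path with integral $\Gamma$, one can compute a pure sequence with $R(x)\ge T\Gamma-O(m(1+\eta T))$.
\end{lemma}

Small perturbations of a path can destroy monotonicity, so we replace this constraint by a penalty. For $Y,Y'\in(0,\infty)^m$, put
\[
\widehat Y=\frac{Y}{\max(1,|Y|_1)},\qquad\phi_a(Y)=\widehat Y_a\,g_a(\widehat Y)\in[0,1],\qquad h(Y,Y')=\sum_a|\ln(Y_a/Y_a')| .
\]
Let $\lambda=3m\ln T$ and $P=9n\lambda$. For an arbitrary path $Y$ in $(0,\infty)^m$, define
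\[
\len(Y)=\sum_a\int|d\ln Y_a|,\qquad\gain(Y)=\sum_a\int\phi_a(Y)\,d\ln Y_a,\qquad\cost=P\len-\gain .
\]
Where $|Y|_1\le1$, the gain equals $\int\langle g(Y),dY\rangle$. Let $D(p,p')$ be the infimum of the costs of paths from $p$ to $p'$. It obeys the triangle inequality. Since $|\gain|\le\len$,
\begin{equation}\label{eq:comp}
(P-1)\,h(p,p')\le D(p,p')\le(P+1)\,h(p,p'),
\end{equation}
and since $P\ge11$, the infimum may be restricted to paths of length at most $1.2\,h(p,p')$.

Let $\cH$ consist of the linear forms $Y_a$ and $(B^\top Y)_b-(B^\top Y)_{b'}$. The field $\phi$ is determined approximately by the leading digits of these forms.

\begin{lemma}\label{lem:stable}
Always $|\phi(Y')-\phi(Y)|_\infty\le6T\,h(Y,Y')$. If $\delta\le1/6$ and $|f(Y')-f(Y)|\le\delta|f(Y)|$ for all $f\in\cH$, then $|\phi(Y')-\phi(Y)|_\infty\le9n\delta$.
\end{lemma}

In particular, $\phi$ is insensitive to scaling, and this lets us repair a path that moves backwards. Let $p_0=T^{-3}\mathbf1$ and $S=\{p\ge p_0:|p|_1=1\}$. For $p\in S$ we have $1\le h(p_0,p)\le\lambda$. Put $\val(p)=P\,h(p_0,p)-D(p_0,p)$.

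\begin{lemma}\label{lem:repair}
We have $\sup_{p\in S}\val(p)\ge\Gamma^\star-5/T$. From a path from $p_0$ to $p\in S$ of cost at most $D(p_0,p)+\eps$, one can compute a nondecreasing path from $0$ to $p$ with $\int\langle g(X),dX\rangle\ge\val(p)-\eps$.
\end{lemma}

\subsection{Few different subproblems}

A grid fine enough to resolve $\phi$ has $T^{\Omega(m)}$ points. We avoid it by moving short paths from one place to another, using maps that are almost translations and almost preserve every form in $\cH$.

\begin{lemma}\label{lem:field}
Let $\cH$ be any set of at most $N$ linear forms on $\RR^m$ with $b$-bit integer coefficients. For some $L=(2N)^{2^{O(m)}}$, one can compute in time $\poly(L,b)$ a set $\cF\supseteq\cH$ of at most $L$ integer linear forms with the following property. If $|f(v)|\le\delta|f(p)|$ for all $f\in\cF$, then there is a map $\psi:\RR^m\to\RR^m$ that is $L\delta$-Lipschitz in $\ell_\infty$ and satisfies
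\[
\psi(p)=v,\qquad|f(\psi(x))|\le L\delta\,|f(x)|\quad\text{for all }x\in\RR^m,\ f\in\cH .
\]
\end{lemma}

For our set $\cH$ we get $L=n^{2^{O(m)}}$. Fix a small rational $\delta>0$. For $x\ne0$, let $\langle x\rangle$ record the sign of $x$ and $\lfloor\log_{1+\delta}|x|\rfloor$, and let $\langle0\rangle=0$. Given a point $p$, round its coordinates down to powers of two to get $y$. Let $\cF_y$ be the family that Lemma~\ref{lem:field} gives for $\cH$ in the coordinates $Y_a/y_a$, after clearing denominators. The \emph{key} of a pair $(p,p')$ consists of $y$, the values $\langle f(p)\rangle$ for $f\in\cF_y$, and the values $\langle p'_a\rangle$ and $\langle p'_a-p_a\rangle$ for all $a$.

\begin{lemma}\label{lem:key}
Let $\Delta=C_0mnL\delta$ for a large absolute constant $C_0$, and suppose $\Delta\le1$. If $(p,p')$ and $(q,q')$ have the same key, then $D(q,q')\le e^\Delta D(p,p')$.
\end{lemma}

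\subsection{Proof of Theorem~\ref{thm:alg}}

Let $J=\lceil\log_{3/2}(6T\lambda/\delta)\rceil$. Choose $\delta$ so that $J^2\Delta P\lambda$ is at most a small constant times $\eps$. This is possible with $1/\delta=(n\log T/\eps)^{2^{O(m)}}$.

\paragraph{Midpoints.}
For a pair with $h=h(p,p')>0$, a grid in logarithmic coordinates gives a set $W(p,p')$ of $(m/\delta)^{O(m)}$ points with two properties. Each of its points is within $2h/3$ of both $p$ and $p'$. Every point within $0.6h$ of both is within $\delta h$ of $W(p,p')$. Apply this to the midpoint of a path of length at most $1.2h$. By \eqref{eq:comp},
\begin{equation}\label{eq:mid}
D(p,p')\le\min_{w\in W(p,p')}\big(D(p,w)+D(w,p')\big)\le e^\Delta D(p,p').
\end{equation}

\paragraph{Estimating costs.}
We compute estimates $E_j(p,p')$ recursively, starting at depth $j=0$ from pairs $(p_0,p)$ with $p\in S$. Every pair at depth $j$ has $3^{-j}\le h\le(2/3)^j\lambda$.

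At depth $J$, return $Ph-\sum_a\phi_a(p)\ln(p'_a/p_a)$. By Lemma~\ref{lem:stable}, $\phi$ stays within $1.2\delta$ of $\phi(p)$ along any path from $p$ of length at most $1.2h$. So this estimate is within a factor $e^{\Delta}$ of $D(p,p')$, and so is the cost of the straight segment in logarithmic coordinates.

At depth $j<J$, look up $j$ and the key of $(p,p')$ in a table. If a value is stored there, return it. Otherwise compute
\[
\min_{w\in W(p,p')}\big(E_{j+1}(p,w)+E_{j+1}(w,p')\big),
\]
store it and return it. By \eqref{eq:mid}, Lemma~\ref{lem:key} and induction, $E_j$ is within a factor $e^{(2(J-j)+1)\Delta}$ of $D$.

\paragraph{Building the sequence.}
The function $\val$ is $(2P+1)$-Lipschitz with respect to $h$, and $S$ has a $\delta$-net of size $(\lambda/\delta)^{O(m)}$. Choose $p$ in the net to maximize $Ph(p_0,p)-E_0(p_0,p)$. Then $\val(p)\ge\sup_S\val-\eps$.

Split $(p_0,p)$ at the point $w$ that minimizes the sum of the two estimates, and repeat on both halves down to depth $J$. Each level multiplies the sum of the values of $D$ by at most $e^{O(J\Delta)}$. Joining consecutive points by straight segments gives a path of cost at most $e^{O(J^2\Delta)}D(p_0,p)\le D(p_0,p)+\eps$. Lemmas~\ref{lem:repair} and~\ref{lem:cont} turn it into a pure sequence within $2\eps T+O(m(1+\eta T))$ of the mixed optimum. Dividing $\eps$ by a constant gives the stated error.

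\paragraph{Running time.}
All points used are within distance $3\lambda$ of $p_0$, and all pairs are at distance at least $3^{-J}$. We can therefore choose the points to be rational with $O(\lambda+J)$ bits per coordinate. There are $O(\lambda)^m$ choices of $y$. For each of them, the key is determined by the position of $(p,p')\in\RR^{2m}$ relative to $\poly(L,\lambda,J,1/\delta)$ hyperplanes. An arrangement of $k$ hyperplanes in $\RR^{2m}$ has at most $(2k+1)^{2m}$ faces, so the table has $(L\lambda J/\delta)^{O(m)}$ entries.

Each entry, and each of the $2^J=\poly(T/\delta)$ splits, needs $(m/\delta)^{O(m)}$ lookups. Keys are computed exactly. Exponentials and logarithms are evaluated to $\poly(\lambda,J)$ bits, which adds negligible error. The total time is $(n\log T/\eps)^{2^{O(m)}}\poly(T)$. \qed

\section{Conclusion and future questions}

In the worst case, an efficient optimizer facing a mean-based learner can guarantee essentially nothing beyond arbitrary play. Against MWU, and under ETH, this begins at games with $(\log\log T)^{\Theta(1)}$ actions. We have not determined the exponent: is the threshold $\Theta(\log\log T)$? Theorem~\ref{thm:fpt} rules out a fixed-parameter approximation scheme in $|\cA|$ alone, and Theorem~\ref{thm:alg} gives one in $|\cA|+|\cB|$. Is there one in $|\cB|$ alone? A related question for rank-one games appears in \cite{Ove}. Finally, our small hard games use payoffs with $\Theta(\log T)$ significant bits, and it would be interesting to know how the threshold moves when payoffs are randomly perturbed.

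\appendix

\section{Proofs for the lower bounds}

\subsection{Proof of Lemma~\ref{lem:game}}\label{app:game}

Put $\gamma=T^{-\kappa}\le\Lambda^{-12}$. Each player has at most $\Lambda+4\le T^\kappa$ actions, so Definition~\ref{def:mb} applies. We have $R(x)=2Z-T$, where $Z=\sum_t\sum_\rho x(a_\rho,t)\,y(\rho,t)$. Steering affects all members of a group equally. So, with $X=X(t/T)$,
\begin{equation}\label{eq:alarm}
r(\rho,t)-r((\rho,f),t)=\Lambda^{-8}T\left(f(X)+\frac{|X|_1}{2\Lambda}\right).
\end{equation}

\paragraph{Part (b).}
Suppose $y(\rho,t)>\gamma$. Then no alarm leads $\rho$ by more than $\gamma T$ after round $t-1$. By \eqref{eq:alarm}, each guard of $\rho$ is at least $-1/(2\Lambda)-\Lambda^{-4}$ at the start of round $t$. It changes by at most $\Lambda/T$ during the round, so $a_\rho$ is enabled throughout. The rules with $y(\rho,t)\le\gamma$ contribute at most $\Lambda\gamma$ per round. Hence $Z\le(\score(X)+1/\Lambda)T$.

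\paragraph{Part (a).}
Play a block of length $l$ as $\lfloor lT\rfloor$ copies of its counter. Let $p=\lceil T/\Lambda^3\rceil$. Before a legal block with rule $\rho$, play $u^+$ for $\rho p$ rounds and $v^+$ for $p$ rounds. After the block, undo this with $u^-$ and $v^-$. Steering takes at most $3\Lambda^2p$ rounds in all. Truncate or pad the sequence to length $T$.

During the block, steering contributes $p\,(\rho^2-(\rho'-\rho)^2)/\Lambda^2$ to group $\rho'$. This favors group $\rho$ by at least $T/\Lambda^5$. Counters contribute nothing to $\rho$ and at most $2T/\Lambda^7$ to any other action. So $\rho$ leads all actions of other groups by more than $\gamma T$.

The induced run is within $\ell_1$ distance $\Lambda/T$ of a point of the original block, so every guard of $\rho$ is at least $-\Lambda^2/T$. Once counters have been played $\lceil T/\Lambda\rceil$ times, \eqref{eq:alarm} is at least $T/(2\Lambda^{10})-\Lambda^{-6}>\gamma T$. From then on, $y(\rho,t)\ge1-\Lambda\gamma$ in the rounds of the block. Summing over legal blocks,
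\[
Z\ge(1-\eps)T-\Lambda-3\Lambda^2p-\lceil T/\Lambda\rceil-\Lambda\gamma T\ge(1-\eps-5/\Lambda)T. \tag*{\qed}
\]

\subsection{Proof of Lemma~\ref{lem:compile}}\label{app:compile}

Let $G=4qU^{11}$ and $\Lambda=G^{3K+2}$. The counters are a unit $o$, two counters $v^\pm$ for each variable $v$, and a \emph{harvest} counter $(k,c,c',c'')$ for each track $k$ and each choice of challenges for its three rounds. For $v\in V_i$ put
\[
Z_v=U^2G^i(X_{v^+}-X_{v^-}).
\]
We read $Z_v/X_o$ as the value of $v$. Let $H$ be the sum of all harvest counters, and $H_k$ the sum of those of track $k$. Let $H_{i,c}$ be the sum of those whose track contains round $i$ and whose challenge for that round is $c$. The \emph{common guards} are, for all $v,i,c,k$,
\begin{gather}
H\le UX_o,\qquad0\le Z_v\le UX_o,\label{eq:range}\\
\Big|H_{i,c}-\frac H{Kq}\Big|\le qUG^{-i}X_o,\qquad\Big|H_k-\frac HK\Big|\le UG^{-3K-1}X_o.\label{eq:balance}
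\end{gather}
Only harvest counters have rules. The counter $(k,c,c',c'')$ has one rule for each choice of a term from each of $Q_{k,c}$, $Q_{K+k,c'}$ and $Q_{2K+k,c''}$. The rule has the common guards. It also has the guard $a_0X_o+\sum_va_vZ_v\ge0$ for each inequality $a_0+\sum_va_vz_v\ge0$ in the three terms. There are at most $N^3$ rules with $O(N)$ guards each, and all coefficients are at most $\Lambda$ in absolute value.

\paragraph{Completeness.}
Raise $X_o$ to $1/U$. Go through all $(n_1,\dots,n_{3K+1})\in[G]^{3K+1}$ in lexicographic order, and let $c_i\equiv n_i\pmod q$. For each tuple, first set the variables to the prover's messages for these challenges. Then, for each $k$, increase the counter $(k,c_k,c_{K+k},c_{2K+k})$ by $(1-2/U)G^{-3K-1}/K$.

A variable in $V_i$ is set at most $G^i$ times, and each setting takes time at most $U^{-2}G^{-i}$. All settings together take time at most $1/U$, so the schedule has length at most $1$. It has at most $1+2UG^{3K+1}\le\Lambda$ blocks.

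The difference $H_{i,c}-H/(Kq)$ returns to zero whenever $n_i$ completes a cycle of $q$ values, and $H$ grows by at most $qG^{-i}$ in such a cycle. Likewise $H_k-H/K$ returns to zero after each tuple. So \eqref{eq:balance} holds throughout. The other guards hold during harvesting by the completeness of the protocol. All harvest blocks are therefore legal, and their total length is $1-2/U$.

\paragraph{Soundness.}
Fix a run. Call a time \emph{active} if $H\ge2/U$ and the common guards hold up to $1/\Lambda$. Other times contribute at most $2/U$ to the score. At active times $X_o\ge U^{-2}$, by \eqref{eq:range}.

For $1\le i\le3K+1$, cut $[0,1]$ into \emph{$i$-windows} of length $w_i=4U^3G^{-i}$. These partitions are nested. Apply \eqref{eq:balance} at the first and last active times of an $i$-window. Between them, $H_{i,c}$ grows by at most
\begin{equation}\label{eq:share}
\frac{w_i}{Kq}+4qUG^{-i}\le\frac{2w_i}{Kq},
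\end{equation}
where we used $Kq\le U$. In the same way, $H_k$ grows by at most $2w_{3K+1}/K$ over the active times of a $(3K+1)$-window.

For $v\in V_i$, let $z_v(\sigma)$ be $Z_v/\max(X_o,U^{-2})$ at time $\sigma$, clipped to $[0,U]$. This function is $U^4G^i$-Lipschitz in $\sigma$. Let $\hat z_v(\sigma)$ be its value at the start of the $(i+1)$-window containing $\sigma$. Then $|\hat z_v-z_v|\le4U^7/G\le U^{-4}$. The messages $\hat z_0,\dots,\hat z_{i-1}$ are constant on each $i$-window, and so is the set $\mathrm{Bad}_i$ that they determine. The whole point $\hat z$ is constant on each $(3K+1)$-window.

Suppose $(k,c,c',c'')$ is enabled at an active time. By \eqref{eq:range}, clipping moves each value by at most $U^2/\Lambda\le U^{-4}$, so $|\hat z_v-Z_v/X_o|\le2U^{-4}$. The inequalities of the three terms hold at $Z/X_o$ up to $U^{-4}$. Hence they hold at $\hat z$ up to $U^{-4}+2NU^{-3}\le1/U$, and $\hat z$ passes the three tests. So either track $k$ is fair for $\hat z$, or one of the three challenges is bad.

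In each $(3K+1)$-window at most $\eps K$ tracks are fair, so the first case contributes at most $2\eps$ to the score. In each $i$-window at most $\eps q$ challenges are bad for round $i$. By \eqref{eq:share}, the second case contributes at most $2\eps/K$ for each of the $3K$ rounds. The score is at most $2/U+8\eps\le10\eps$. \qed

\subsection{Proof of Lemma~\ref{lem:ip}}\label{app:ip}

Store the list of clauses in $\polylog s$ further words, fixed by equations, and pad the number of words to a power of two. Acceptance is decided by a Boolean circuit of size $\polylog s$ with input $\omega$, whose gates are NOT, AND, and gates that read the bit of memory at a given address. Constrain all wires to $[0,1]$, all other variables to $[0,2^\ell-1]$, and the output wire to equal $1$.

A NOT gate is the equation $y=1-p$. An AND gate is given by $y\le p$, $y\le p'$ and $y\ge p+p'-1$. For a bit $p$, the \emph{selection} $y=y_p$ between two numbers is given by $|y-y_0|\le2^\ell p$ and $|y-y_1|\le2^\ell(1-p)$.

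To read a bit, first pick its word by a binary tree of selections. Then halve the current number $\log\ell$ times: write a $2e$-bit number as $2^ey_1+y_0$ with $0\le y_0,y_1\le2^e-1$, and select $y_0$ or $y_1$ by the next address bit. Over the integers, these constraints force every auxiliary variable to take its intended value. \qed

\subsection{Proof of Lemma~\ref{lem:code}}\label{app:code}

We may assume $y\in[0,1]^d$. Pick $i$ with $\|y_i\|>\tau$. Two rows $a,a'\in\{0,1\}^d$ that differ only in position $i$ cannot satisfy both $\|\langle a,y\rangle\|\le\tau/2$ and $\|\langle a',y\rangle\|\le\tau/2$. So a uniformly random matrix has $\|My\|\le\tau/2$ with probability at most $2^{-\nu}$. By the Chernoff bound, $q$ independent matrices violate the conclusion for this $(y,\tau)$ with probability at most $\exp(-2^{-\nu}q/3)$.

The hypothesis and the conclusion depend on $(y,\tau)$ only through the signs of the affine functions $\langle a,y\rangle-j\pm\tau$ and $\langle a,y\rangle-j\pm\tau/2$, for $a\in\{0,1\}^d$ and $j\in\{0,\dots,d\}$. These $2^{O(d)}$ functions on $\RR^{d+1}$ have $2^{O(d^2)}$ sign patterns. A union bound shows that $q=O(2^\nu d^2)$ suffices. To find the matrices, list the patterns by linear programming, adding one function at a time, and try all $2^{q\nu d}$ families. \qed

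\section{Proofs for the upper bound}\label{app:alg}

\subsection{Proof of Lemma~\ref{lem:cont}}

Parametrize a nondecreasing path by $|X(\sigma)|_1=\sigma$, and let $x(t)=T\big(X(\frac tT)-X(\frac{t-1}T)\big)$. Every mixed sequence arises in this way. We have $Ay(t)=g(X(\frac{t-1}T))$, and by \eqref{eq:lip} $g$ changes by at most $2\eta$ within a round. So $R(x)$ differs from $T\int\langle g,dX\rangle$ by at most $2\eta T$.

To round $x$ to a pure sequence $\tilde x$, let $e(t)=\sum_{t'\le t}(x(t')-\tilde x(t'))$. In round $t$, play a largest coordinate of $e(t-1)+x(t)$. This coordinate is positive, so all entries of $e(t)$ stay above $-1$. They sum to zero, and hence $|e(t)|_1\le2m$. By \eqref{eq:lip}, the vector $Ay(t)$ changes by at most $4m\eta$ when $x$ is replaced by $\tilde x$. Summation by parts gives $|\sum_t(x(t)-\tilde x(t))^\top Ay(t)|\le2m(1+2\eta T)$. The two bounds together prove the claim. \qed

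\subsection{Proof of Lemma~\ref{lem:stable}}

Differentiating in logarithmic coordinates gives $|\widehat Y-\widehat{Y'}|_1\le2h(Y,Y')$. With \eqref{eq:lip} and $\eta\le1$, this proves the first claim.

For the second, $\cH$ contains the coordinates, so $\max(1,|Y|_1)$ changes by a factor in $[1-\delta,1+\delta]$. Thus $|f(\widehat{Y'})-f(\widehat Y)|\le3\delta|f(\widehat Y)|$ for all $f\in\cH$. Let $b^\star$ maximize $(B^\top\widehat Y)_b$. The softmax weights at $\widehat Y$ are proportional to $e^{-z_b}$, where
\[
z_b=\eta T\big((B^\top\widehat Y)_{b^\star}-(B^\top\widehat Y)_b\big)\ge0 .
\]
With the same $b^\star$, the corresponding numbers at $\widehat{Y'}$ satisfy $|z'_b-z_b|\le3\delta z_b\le z_b/2$. So $|e^{-z_b'}-e^{-z_b}|\le3\delta z_be^{-z_b/2}\le3\delta$. Both sets of weights sum to at least $1$, so the two distributions differ by at most $6n\delta$ in $\ell_1$. Hence $\phi_a$ changes by at most $3\delta+6n\delta\le9n\delta$. \qed

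\subsection{Proof of Lemma~\ref{lem:repair}}

Given a nondecreasing path $X$ from $0$ to the simplex, let $Y=p_0+(1-mT^{-3})X$. This path is nondecreasing and ends at some $p\in S$. So $\len(Y)=h(p_0,p)$ and $\val(p)\ge\gain(Y)$. Since $|Y-X|_1\le2mT^{-3}$, inequality \eqref{eq:lip} gives $\gain(Y)\ge\int\langle g,dX\rangle-5/T$. This proves the first claim. Every $p\in S$ is reached by a nondecreasing path, so also $\val\ge0$ on $S$.

Now let $Y:[0,1]\to(0,\infty)^m$ go from $p_0$ to $p$ with cost at most $D(p_0,p)+\eps\le P\lambda+1$. Then $\len(Y)\le2\lambda$. Let $\zeta(\sigma)$ be the total decrease of the functions $\ln Y_a$ up to time $\sigma$, summed over $a$, and let $\zeta=\zeta(1)$. As $p\ge p_0$, we have $\len(Y)=h(p_0,p)+2\zeta$. Therefore
\[
\gain(Y)-2P\zeta=P\,h(p_0,p)-\cost(Y)\ge\val(p)-\eps\ge-1 .
\]
Since $\gain(Y)\le2\lambda$, it follows that $\zeta\le1/6$.

Put $X(\sigma)=e^{\zeta(\sigma)-\zeta}\,Y(\sigma)$. This path is nondecreasing and ends at $p$, so $|X|_1\le1$ along it. Lemma~\ref{lem:stable} gives $|\phi(X)-\phi(Y)|_\infty\le9n\zeta$. Using $\phi\ge0$ and $d\ln X_a\ge d\ln Y_a$,
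\[
\gain(X)\ge\gain(Y)-9n\zeta\cdot2\lambda=\gain(Y)-2P\zeta\ge\val(p)-\eps .
\]
Finally, prepend the segment from $0$ to $X(0)$, whose contribution is nonnegative. \qed

\subsection{Proof of Lemma~\ref{lem:field}}

By scaling $v$ and $\psi$, assume $\delta=1$, and discard zero forms. Write $|\cdot|$ for the $\ell_\infty$ norm. It suffices to find an $L$-Lipschitz $\psi$ with $\psi(p)=v$ that maps each hyperplane $\ker f$, $f\in\cH$, into itself. Indeed, if $x^\circ$ is a nearest point to $x$ in $\ker f$, then
\[
|f(\psi(x))|=|f(\psi(x)-\psi(x^\circ))|\le L\,|f|_1\,|x-x^\circ|=L\,|f(x)| .
\]
We use induction on $m$, the case $m=0$ being trivial.

For a form $f$ and a uniformly random $e\in[N+1]^m$, the event $|f(e)|<|f|_\infty/2$ has probability at most $1/(N+1)$. So exhaustive search finds $e$ with $|f(e)|\ge|f|_\infty/2$ for all $f\in\cH$. Replace the last basis vector by $e$. This change of coordinates and its inverse have norm at most $N+2$. In the new coordinates $x=(\bar x,x_m)$, the $i$-th form is a nonzero multiple of $x_m-l_i(\bar x)$, where $l_i$ is linear and $|l_i(\bar x)|\le2m|\bar x|$.

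Apply the induction hypothesis to the at most $N^2$ forms $l_i-l_j$ on $\RR^{m-1}$. It gives a family $\cF'$ and a constant $L'\ge1$. Let $\cF=\cH\cup\cF'$, where the forms of $\cF'$ are applied to $\bar x$. If $p,v$ satisfy the hypothesis, we obtain a map $\bar\psi$ with $\bar\psi(\bar p)=\bar v$. We take $\psi(x)=(\bar\psi(\bar x),\psi_m(x))$, and first define $\psi_m$ on the hyperplanes and at $p$:
\[
\psi_m(x)=l_i(\bar\psi(\bar x))\quad\text{if }x_m=l_i(\bar x),\qquad\psi_m(p)=v_m .
\]
Let $x$ lie on hyperplane $i$. Let $y$ either lie on some hyperplane $j$ or equal $p$. In both cases,
\[
|l_i(\bar\psi(\bar y))-\psi_m(y)|\le L'\,|l_i(\bar y)-y_m|\le(2m+1)L'\,|x-y| .
\]
The first inequality is the induction hypothesis for $l_i-l_j$ in the first case, and the assumption on $v$ for the $i$-th form in the second. Also $|\psi_m(x)-l_i(\bar\psi(\bar y))|\le2mL'|x-y|$. So $\psi_m$ is well defined and $(4m+1)L'$-Lipschitz on its domain. A real-valued Lipschitz function extends to all of $\RR^m$ with the same constant \cite{McS}.

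In the original coordinates, $\psi$ has Lipschitz constant at most $(N+2)^2(4m+1)L'$. Each step of the induction at most squares the number of forms. After denominators are cleared, it changes their bit length from $b$ to $O(b+\log(mN))$. The bounds on $L$, on $|\cF|$ and on the running time follow. \qed

\subsection{Proof of Lemma~\ref{lem:key}}

Let $h=h(p,p')$. Equality of keys gives $h(p,q)\le m\delta$ and $h(p',q')\le m\delta$. If $h\ge1$, the claim follows from \eqref{eq:comp} and the triangle inequality.

Suppose $h<1$, and use the norm $|v|_y=\max_a|v_a|/y_a$. Equality of keys gives $|f(q-p)|\le\delta|f(p)|$ for all $f\in\cF_y$. Let $\psi$ be the map from Lemma~\ref{lem:field} with $\psi(p)=q-p$. Take a path $Y$ from $p$ to $p'$ of length at most $1.2h$, so that $Y_a/y_a\in[e^{-2},2e^2]$ along it.

The path $Z=Y+\psi(Y)$ starts at $q$. It satisfies $|Z_a-Y_a|\le L\delta Y_a$, and its velocity satisfies $|Z'-Y'|_y\le L\delta|Y'|_y$ almost everywhere. Therefore
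\[
\sum_a\left|\frac{Z_a'}{Z_a}-\frac{Y_a'}{Y_a}\right|\le O(mL\delta)\sum_a\frac{|Y'_a|}{Y_a}.
\]
By Lemma~\ref{lem:stable}, $|\phi(Z)-\phi(Y)|_\infty\le9nL\delta$. Hence $\cost(Z)\le\cost(Y)+O(PmnL\delta)\,h$.

The endpoint of $Z$ differs from $q'$ by
\[
q'-p'-\psi(p')=\big[(q'-q)-(p'-p)\big]-\big[\psi(p')-\psi(p)\big].
\]
The first bracket has norm $O(\delta h)$ by equality of keys, and the second has norm $O(L\delta h)$. So $Z$ can be joined to $q'$ at cost $O(PmL\delta)\,h$. Taking the infimum over $Y$ and using $D(p,p')\ge(P-1)h$ completes the proof. \qed

\end{document}
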